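# Masses and magnetic moments of decuplet baryons in magnetized strange matter with quarks coupled to the field to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the energies and magnetic moments of the decuplet baryons ($\Delta,\Sigma^*,\Xi^*,\Omega^-$) in the chiral SU(3) quark mean-field (CQMF) model, with the confined quarks coupled to the magnetic field to all orders. The formulas hold for any density, temperature, isospin asymmetry and strangeness fraction, and contain no new parameter. For any confining potential with equal scalar and vector parts, we prove that the magnitude of a quark moment decreases with the effective quark mass and never exceeds its free Landau value. For the CQMF oscillator, we prove that it also decreases with the field at all field strengths. These results survive a translation-invariant treatment of $\Delta^{++}$, $\Delta^-$ and $\Omega^-$. They reverse the density and field trends recently obtained from a phenomenological mass rule. At half of saturation density, the valence moment of $\Delta^{++}$ falls from $5.48\,\mu_N$ to $3.92\,\mu_N$ between $eB=0$ and $5m_\pi^2$, instead of rising to $6.95\,\mu_N$.

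## I. Introduction

Noncentral heavy-ion collisions produce magnetic fields between about $2m_\pi^2$ and $15m_\pi^2$ [1]. Such fields are comparable to the squared momentum of a confined quark. They therefore act on a baryon in two ways: they change the surrounding condensates, and they deform the quark orbitals.

Decuplet magnetic moments have been studied in the CQMF model [2] for strange matter at zero field [3] and for magnetized nuclear matter [4]. Hrishika *et al.* [5] extended this work to asymmetric magnetized strange matter with the Dirac sea, and Ref. [6] treats the octet. Reference [5] finds that the charged decuplet moments decrease in magnitude with density and increase with the field, up to $eB\approx5.5m_\pi^2$, where its mean-field solutions end. In these studies the confined quarks feel the field only through their effective masses. The moments are assigned by the rule

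$$\mu_d^*=-\left(2-\frac{M_{\rm vac}}{M_i^*}\right)\mu_N,\qquad \mu_u^*=-2\mu_d^*,\qquad \mu_s^*=\frac{m_u^*}{m_s^*}\,\mu_d^*, \tag{1}$$

where $M_{\rm vac}$ and $M_i^*$ are the free and in-medium baryon masses. This rule is not derived from the quark wave equation.

Other approaches cover parts of the problem. Bag models give moments enhanced by density, calculated to first order in the field [7,8]. Quark models in strong fields have been applied to hadron masses in vacuum [9], to neutral three-quark systems [10,11], and recently to the neutron and $\Delta^0$ in dense matter [12].

We use several known tools. These are the reduction of the Dirac equation for equal scalar and vector potentials [13], its planar magnetic version [14], and the Fock–Darwin spectrum [15]. The zero-field oscillator moment is also known [16]. Existing comparison theorems for this Dirac equation order energy levels [17], whereas a moment requires control of a level splitting.

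In the present work we replace Eq. (1) by the exact Zeeman splitting of the model's own quarks. To our knowledge, the resulting all-order decuplet moments, the bounds and the two monotonicity theorems are new.

Section II gives the quark levels and treats the centre of mass. Section III derives the moments and proves the theorems. Section IV compares with Ref. [5], and Sec. V summarizes the results and their limits.

## II. Chiral SU(3) quark mean field (CQMF) model

### A. Confined quarks in the magnetic field

The medium enters through the effective quark masses

$$m_q^*=-g_\sigma^q\sigma-g_\zeta^q\zeta-g_\delta^qI^{3q}\delta+m_{q0}. \tag{2}$$

The vector mean fields add spin-independent constants to the energies, and we omit them. Sections II and III hold for any values of the scalar fields that give $m_q^*>0$.

For a quark of charge $q$, write $m=m_q^*$, $b=|q|B$ and $h=b/2$. Let $\boldsymbol\pi=\mathbf p-\tfrac q2\mathbf B\times\mathbf r$, with $\mathbf B$ along $z$. Minimal coupling gives

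$$\left[\boldsymbol\alpha\cdot\boldsymbol\pi+\beta m+\tfrac12(1+\beta)V\right]\psi=\varepsilon\psi. \tag{3}$$

The CQMF potential is $V=\tfrac12k_cr^2$ [2,4]. Unless stated otherwise, we allow any continuous $V\ge0$ that tends to infinity at large distance.

Set $\lambda=\varepsilon+m$. If $\varphi$ is the upper component of $\psi$, the lower component is $\boldsymbol\sigma\cdot\boldsymbol\pi\,\varphi/\lambda$. Eliminating it gives

$$(\boldsymbol\pi^2+\lambda V-qB\sigma_z)\varphi=\lambda(\lambda-2m)\varphi. \tag{4}$$

The spin projection of $\varphi$ is thus conserved at every field strength. Let $s=+1$ when $q\sigma_z>0$ and $s=-1$ otherwise, and let $W(\lambda)$ be the lowest eigenvalue of $\boldsymbol\pi^2+\lambda V$. The lowest positive level $\varepsilon_s=\lambda_s-m$ in each spin sector satisfies

$$\lambda_s(\lambda_s-2m)=W(\lambda_s)-sb. \tag{5}$$

We need two properties of $W$:

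* **(W1)** $W$ is concave and nondecreasing for $\lambda>0$.
* **(W2)** $b\le W(\lambda)\le b+C_1+C_2\lambda$, where $C_1$ and $C_2$ depend only on $V$.

Property (W1) holds because $W$ is an infimum of the affine functions $\langle\boldsymbol\pi^2\rangle+\lambda\langle V\rangle$. The lower bound in (W2) is the Landau bound $\boldsymbol\pi^2\ge b$.

For the upper bound, use the trial function $f\,e^{-hr_\perp^2/2}$. Here $f$ is real, smooth and axially symmetric, equals 1 for $r_\perp,|z|\le\ell$, and vanishes outside $r_\perp,|z|\le2\ell$, for a fixed length $\ell$. Then

$$\langle\boldsymbol\pi^2\rangle-b=\frac{\int|\nabla f|^2e^{-hr_\perp^2}}{\int f^2e^{-hr_\perp^2}}\le8\max|\nabla f|^2,$$

and $\langle V\rangle$ is at most the maximum of $V$ on the support of $f$.

By (W1) and (W2), the function $[W(\lambda)-sb]/\lambda$ is nonnegative and nonincreasing. Equation (5) equates it to $\lambda-2m$, so there is exactly one positive root. For $B>0$ the roots obey $\lambda_->\lambda_+\ge2m$.

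For the oscillator, define

$$a=\sqrt{k_c\lambda/2},\qquad c=\sqrt{a^2+h^2}. \tag{6}$$

The eigenvalues of $\boldsymbol\pi^2+\lambda V$ are $a(2n_z+1)+2c(2n+|l|+1)-qBl$ [15]. Since $c>h$, the ground state has $l=0$ and $W=a+2c$.

### B. Baryon energies and centre-of-mass motion

We consider the states with $J_z=\pm\frac32$, which cannot mix with the ground-state octet. Their energies and masses are

$$E_i^*(\pm\tfrac32)=\sum_qn_{qi}\,\varepsilon_{q,\pm\,{\rm sgn}\,q}+E_{i,\rm spin},\qquad M_i^*=\sqrt{E_i^{*2}-\langle p_{i,\rm cm}^2\rangle}. \tag{7}$$

Here $n_{qi}$ counts quarks of flavour $q$. As in Ref. [5], $E_{i,\rm spin}$ is a fitted constant, and each quark contributes $(11\varepsilon+m)(\varepsilon^2-m^2)/[6(3\varepsilon+m)]$ to $\langle p_{i,\rm cm}^2\rangle$, with $\varepsilon$ its zero-field energy.

A fixed potential prevents the Landau motion of a charged baryon as a whole. To show that our conclusions do not depend on this, we also construct a translation-invariant version of the model.

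For a normalized $\varphi$, put $K=\|\boldsymbol\sigma\cdot\boldsymbol\pi\,\varphi\|^2$ and $v=\langle V\rangle$, and define

$$F(K,v)=\frac v2+\sqrt{\left(m+\frac v2\right)^2+K}. \tag{8}$$

For $\lambda>0$, the inequality $F\ge\lambda-m$ is equivalent to $K+\lambda v\ge\lambda(\lambda-2m)$. Hence $\varepsilon_s=\inf F$ in the spin sector $s$. This is a case of the Dirac min–max principle [18].

For three quarks of one flavour, take a symmetric spatial wave function and a common spin projection. With $\mathbf X=\frac13\sum_j\mathbf r_j$, set

$$K=\tfrac13\sum_j\langle(\boldsymbol\sigma_j\cdot\boldsymbol\pi_j)^2\rangle,\qquad v=\tfrac13\sum_j\langle V(\mathbf r_j-\mathbf X)\rangle.$$

We define the *moving-centre* energy as $3\inf F+E_{i,\rm spin}$. Replacing $\mathbf X$ by $0$ recovers $E_i^*$ of Eq. (7).

The equivalence above again yields Eq. (5), now with

$$W(\lambda)=\tfrac13\inf\sum_j\langle\boldsymbol\pi_j^2+\lambda V(\mathbf r_j-\mathbf X)\rangle.$$

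Properties (W1) and (W2) follow as before, using a product of three trial functions.

For the oscillator, pass to the orthogonal Jacobi coordinates

$$\boldsymbol\xi_1=\frac{\mathbf r_1-\mathbf r_2}{\sqrt2},\qquad\boldsymbol\xi_2=\frac{\mathbf r_1+\mathbf r_2-2\mathbf r_3}{\sqrt6},\qquad\boldsymbol\xi_3=\sqrt3\,\mathbf X.$$

The charges are equal and the vector potential is linear, so $\sum_j\boldsymbol\pi_j^2$ keeps its form. Also $\sum_j(\mathbf r_j-\mathbf X)^2=\xi_1^2+\xi_2^2$. Each internal coordinate contributes $a+2c$, and the centre of mass contributes its Landau energy $b$. The ground state is permutation symmetric. Both versions are therefore described by

$$W=\eta(a+2c)+(1-\eta)b,\qquad \eta=\begin{cases}1&\text{fixed centre},\\ 2/3&\text{moving centre}.\end{cases} \tag{9}$$

## III. Magnetic moment of baryons

We define the valence moment by the Zeeman splitting, as in background-field lattice calculations [19]:

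$$\mu_{\rm val}^*=\frac{E_i^*(-\frac32)-E_i^*(+\frac32)}{2B}=\sum_qn_{qi}\,\mu_q^*,\qquad \mu_q^*=q\,g(m,b),\qquad g=\frac{\varepsilon_--\varepsilon_+}{2b}. \tag{10}$$

The constant $E_{i,\rm spin}$ cancels. Subtracting the two equations (5) gives the exact relation

$$\frac1g=\varepsilon_++\varepsilon_--\bar V,\qquad\bar V=\frac{W(\lambda_-)-W(\lambda_+)}{\lambda_--\lambda_+}. \tag{11}$$

For the oscillator, $a_-^2-a_+^2=c_-^2-c_+^2=\frac12k_c(\lambda_--\lambda_+)$, and so

$$\boxed{\ \frac1g=\varepsilon_++\varepsilon_--\frac{\eta k_c}{2}\left[\frac1{a_++a_-}+\frac2{c_++c_-}\right]\ } \tag{12}$$

Equations (5), (9), (10) and (12) determine all ten valence moments at any field for $\eta=1$. For $\eta=\frac23$ they determine those of $\Delta^{++}$, $\Delta^-$ and $\Omega^-$. At $B=0$ they reduce to

$$(\varepsilon-m)^2(\varepsilon+m)=\tfrac92\eta^2k_c,\qquad g=\frac{2}{3\varepsilon+m}, \tag{13}$$

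which for $\eta=1$ is the known result [16].

### A. Dependence on the effective mass

**Theorem 1.** *For every confining potential specified above, with a fixed or moving centre, and for all $m>0$ and $B>0$,*

$$m+\sqrt{m^2+2b}\ \le\ \frac1g\ \le\ m+\sqrt{m^2+2b}+C, \tag{14}$$

*where $C$ depends only on the potential. Moreover, $g$ is strictly decreasing in $m$, and its right derivative satisfies*

$$\frac{\partial\ln g}{\partial m}\le-\frac{m}{\varepsilon_+\varepsilon_-}. \tag{15}$$

*Proof.* By concavity, the slope $\bar V$ of $W$ over $[\lambda_+,\lambda_-]$ is at most its slope over $[0,\lambda_+]$. Using $W(0^+)\ge b$ and Eq. (5),

$$0\le\bar V\le\frac{W(\lambda_+)-b}{\lambda_+}=\varepsilon_+-m.$$

Equation (11) then gives

$$\varepsilon_-+m\le1/g\le\varepsilon_++\varepsilon_-.$$

Since $\varepsilon_-^2-m^2=W(\lambda_-)+b\ge2b$, the first inequality in Eq. (14) follows.

Next insert the upper bound of (W2) into Eq. (5), solve the quadratic inequality, and apply the triangle inequality:

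$$\varepsilon_s\le\frac{C_2}2+\sqrt{\left(m+\frac{C_2}2\right)^2+C_1+(1-s)b}\ \le\ \sqrt{m^2+(1-s)b}+C_2+\sqrt{C_1}.$$

This gives the second inequality, with $C=2C_2+2\sqrt{C_1}$.

For Eq. (15), write Eq. (5) as $2m=\lambda-[W(\lambda)-sb]/\lambda$. Let $W'$ be the right derivative of $W$, which exists by concavity. Define

$$w_s=2m+W'(\lambda_s),\qquad D_s=2\lambda_s-w_s=2\varepsilon_s-W'(\lambda_s).$$

Differentiation gives $2\,dm/d\lambda=D_s/\lambda_s$. This is at least 1, because $[W-sb]/\lambda$ is nonincreasing. Hence $0<D_s\le2\varepsilon_s$ and

$$\frac{\partial\varepsilon_s}{\partial m}=\frac{2\lambda_s}{D_s}-1=\frac{w_s}{D_s}>0. \tag{16}$$

Put $d=\varepsilon_--\varepsilon_+>0$. Property (W1) gives $2m\le w_-\le w_+$, and therefore $D_--D_+\ge2d$. It follows that

$$\frac{\partial d}{\partial m}=\frac{w_-}{D_-}-\frac{w_+}{D_+}\le-\frac{w_+(D_--D_+)}{D_+D_-}\le-\frac{m\,d}{\varepsilon_+\varepsilon_-}.$$

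Since $g=d/2b$, this is Eq. (15). A continuous function whose right derivative is everywhere negative is strictly decreasing. ∎

Both bounds on the moment are sharp. The first inequality of Eq. (14) becomes an equality as $V\to0$, and Eq. (15) becomes one in the nonrelativistic limit.

### B. Dependence on the magnetic field

**Theorem 2.** *Let $W$ be given by Eq. (9) with $0<\eta\le1$, and fix $m>0$. For all $B>0$, the level $\varepsilon_+$ strictly decreases with $B$, while $\varepsilon_-$ and $\varepsilon_++\varepsilon_-$ strictly increase. The function $g$ strictly decreases with $B$.*

*Proof.* Since $D_s>0$, the roots of Eq. (5) depend smoothly on $h$. Define $\theta_s>0$ by $h=a_s\sinh\theta_s$, so that $c_s=a_s\cosh\theta_s$. Dividing Eq. (5) by $a_s$ gives

$$\frac{\lambda_s(\lambda_s-2m)}{a_s}=P_s(\theta_s), \tag{17}$$

where

$$P_+=\eta(1+2e^{-\theta}),\qquad P_-=\eta+2e^{\theta}-2(1-\eta)e^{-\theta}.$$

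Because $\lambda=2a^2/k_c$, the logarithmic derivative of the left side of Eq. (17) with respect to $a_s$ is $\nu_s/a_s$, where

$$\nu_s=3+\frac{4m}{\lambda_s-2m}.$$

Let a prime denote $d/dh$. Differentiating Eq. (17) and $h=a_s\sinh\theta_s$, and eliminating $\theta_s'$, gives

$$\frac1{a_s'}=\sinh\theta_s+\nu_s\cosh\theta_s\,\frac{P_s}{\partial_\theta P_s}.$$

From the explicit forms of $P_\pm$,

$$\frac{P_+}{\partial_\theta P_+}=-\left(1+\tfrac12e^{\theta}\right),\qquad0<\frac{P_-}{\partial_\theta P_-}\le1+\tfrac12e^{-\theta}.$$

Hence $a_+'<0<a_-'$, and

$$\frac1{|a_+'|}=\nu_+\left[\cosh\theta_++\frac{1+e^{2\theta_+}}4\right]-\sinh\theta_+,$$

$$\frac1{a_-'}\le\nu_-\left[\cosh\theta_-+\frac{1+e^{-2\theta_-}}4\right]+\sinh\theta_-.$$

The inequality $a_->a_+$ implies $\theta_-<\theta_+$ and $3<\nu_-<\nu_+$. Subtracting the two lines therefore gives

$$\frac1{|a_+'|}-\frac1{a_-'}\ge\frac34\left(e^{2\theta_+}-e^{-2\theta_-}\right)-\sinh\theta_+-\sinh\theta_-.$$

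The right side is positive, because

$$e^{2\theta_+}-e^{-2\theta_-}=2e^{\theta_+-\theta_-}\sinh(\theta_++\theta_-)\ge2(\sinh\theta_++\sinh\theta_-).$$

We conclude that $a_-'>|a_+'|$, so $a_++a_-$ increases with $h$. Since $a_->a_+$ and $a_-/c_->a_+/c_+$, we also have

$$(\varepsilon_++\varepsilon_-)'=\frac4{k_c}(a_+a_+'+a_-a_-')>0,\qquad(c_++c_-)'=\sum_s\frac{a_sa_s'+h}{c_s}>0.$$

Every term on the right of Eq. (12), taken with its sign, thus increases with $h$. ∎

### C. Consequences for the decuplet

In $\Delta^{++}$, $\Delta^-$, $\Sigma^{*-}$, $\Xi^{*-}$ and $\Omega^-$, all quark charges have the same sign. Equation (10) then gives the following for these five baryons.

1. At any fixed field, lowering the effective quark masses strictly increases $|\mu_{\rm val}^*|$. This holds for every confining potential considered.
2. For the oscillator, $|\mu_{\rm val}^*|$ strictly decreases with $B$ whenever the effective masses do not decrease with $B$. Magnetic catalysis and the direct coupling act in the same direction.

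Three further statements hold.

3. However the masses depend on $B$, one has $|\mu_q^*|<\sqrt{|q|/2B}$. All ten valence moments therefore tend to zero at strong field.
4. If $m_{u,d}^{*2}/B\to0$ as $B\to\infty$, Eq. (14) gives $\mu_{\Delta^{++}}^*/\mu_{\Delta^-}^*\to-\sqrt2$ for the valence moments.
5. For $m_u^*=m_d^*=m$, Theorem 2 gives a field-induced valence moment
$$\mu_{\Delta^0}^*=\tfrac23e\left[g(m,\tfrac23eB)-g(m,\tfrac13eB)\right]<0.$$
Equation (1) makes this moment vanish at every field.

## IV. Results and discussion

### A. In-medium scalar fields and quark energies

We use the scalar fields quoted in Ref. [5] for $\rho_B=\rho_0/2$, $T=100$ MeV, $f_s=0.3$ and $I_a=0$, and neglect the small $\delta$ field. The masses are $m_{u,d}^*=2.72|\sigma|$ and $m_s^*=3.847|\zeta|+77$ MeV, and $m_\pi=139$ MeV.

Reference [5] does not list $k_c$. We take $k_c=100\ {\rm MeV\,fm^{-2}}$ and check this choice below. The energies in Table I are roots of the algebraic Eq. (5) and can be verified by substitution.

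**Table I.** Inputs and fixed-centre energies in MeV. Pairs are $(\varepsilon_+,\varepsilon_-)$. The last three columns are at $\rho_0/2$.

| | Vacuum | $eB=0$ | $3m_\pi^2$ | $5m_\pi^2$ |
|---|---|---|---|---|
| $\sigma$ | −93 | −78.86 | −89.11 | −127.22 |
| $\zeta$ | −96.87 | −92.35 | −96.59 | −113.35 |
| $m_{u,d}^*$ | 253 | 214.5 | 242.4 | 346.0 |
| $m_s^*$ | 450 | 432.3 | 448.6 | 513.1 |
| $u$ | 415.0 | 385.4 | (365.3, 467.3) | (442.6, 577.0) |
| $d$ | 415.0 | 385.4 | (383.1, 435.4) | (461.2, 531.0) |
| $s$ | 580.4 | 564.9 | (563.2, 598.4) | (614.0, 666.7) |

### B. In-medium masses of decuplet baryons

We first switch off the direct coupling. We fix $E_{\Delta,\rm spin}$ by requiring $M_\Delta=1232$ MeV at the zero-density value $\sigma=-94.24$ MeV of Ref. [5]. Equations (7) and (13) then give 1133 MeV at $eB=0$ and 1456 MeV at $5m_\pi^2$. The corresponding averages of the four $\Delta$ masses in Ref. [5] are 1132.9 and 1456.2 MeV, which confirms our value of $k_c$.

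With the direct coupling, the 1456 MeV level of $\Delta^{++}$ splits into **1305 MeV** for $J_z=+\frac32$ and **1725 MeV** for $J_z=-\frac32$. This splitting of 420 MeV exceeds the entire 323 MeV shift caused by magnetic catalysis.

By Theorem 2 and Eq. (16), the average of the two energies $E_i^*(\pm\frac32)$ increases with $B$ for all ten baryons whenever the quark masses do not decrease. The rising mass trend of Ref. [5] thus holds for the spin-averaged energy.

### C. In-medium magnetic moments of decuplet baryons

Table II gives the valence moments. The comparison values of Ref. [5] refer to $f_s=0.7$ and $I_a=0.3$. That work finds $\sigma$ and $\zeta$ to depend only weakly on these two parameters.

**Table II.** Fixed-centre valence moments in units of $\mu_N$. All columns except the vacuum one are at $\rho_0/2$.

| | Vacuum | $eB=0$ | $3m_\pi^2$ | $5m_\pi^2$ | Ref. [5], $eB=0$ | Ref. [5], $5m_\pi^2$ |
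|---|---|---|---|---|---|---|
| $\Delta^{++}$ | 5.01 | 5.48 | 4.95 | 3.92 | 5.49 | 6.95 |
| $\Delta^{+}$ | 2.51 | 2.74 | 2.46 | 1.93 | 2.74 | 3.47 |
| $\Delta^{0}$ | 0 | 0 | −0.04 | −0.05 | 0 | 0 |
| $\Delta^{-}$ | −2.51 | −2.74 | −2.54 | −2.03 | −2.74 | −3.46 |
| $\Sigma^{*+}$ | 2.77 | 3.06 | 2.73 | 2.10 | 3.23 | 3.82 |
| $\Sigma^{*0}$ | 0.26 | 0.32 | 0.23 | 0.12 | 0.46 | 0.37 |
| $\Sigma^{*-}$ | −2.24 | −2.41 | −2.26 | −1.87 | −2.30 | −3.07 |
| $\Xi^{*0}$ | 0.53 | 0.65 | 0.51 | 0.28 | 0.94 | 0.72 |
| $\Xi^{*-}$ | −1.98 | −2.09 | −1.99 | −1.70 | −1.87 | −2.63 |
| $\Omega^{-}$ | −1.71 | −1.76 | −1.71 | −1.54 | −1.43 | −2.21 |

All seven charged moments grow in magnitude with density and shrink with the field. For $\Delta^+$ and $\Sigma^{*+}$ this is an observation about the tabulated points, and for the other five it follows from the theorems. The density trend agrees with the bag-model results [7,8].

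The reversal is not caused by our finite-field definition of the moment. Inserting the catalysed mass of 346 MeV into the zero-field formula (13) already lowers the $\Delta^{++}$ moment to $4.13\,\mu_N$. Equation (1) gives the opposite trend because it grows with the mass.

Using $M_i^*$ instead of $E_i^*$ in Eq. (10) raises the $\Delta^{++}$ entries by about 4–6%. The moving-centre values in Table III show the same trends.

**Table III.** Moments in units of $\mu_N$. The bounds follow from Eq. (14). The vacuum valence entries for Ref. [5] follow from Eq. (1).

| | Vacuum | $eB=0$ | $3m_\pi^2$ | $5m_\pi^2$ |
|---|---|---|---|---|
| $\Delta^{++}$ valence, moving centre | 5.57 | 6.18 | 5.28 | 4.07 |
| $\Delta^{++}$ upper bound | 7.42 | 8.75 | 6.14 | 4.44 |
| $\Delta^{++}$ valence, Ref. [5] | 6.00 | 5.49 | 5.85 | 6.95 |
| $\Omega^-$ valence, moving centre | −1.82 | −1.88 | −1.79 | −1.59 |
| $\Omega^-$ lower bound | −2.09 | −2.17 | −2.00 | −1.73 |
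| $\Omega^-$ valence, Ref. [5] | −1.69 | −1.43 | −1.61 | −2.21 |
| $\Delta^{++}$ total, fixed centre | 4.63 | 4.86 | 4.56 | 4.12 |
| $\Delta^{++}$ total, Ref. [5] | 5.41 | 4.86 | 5.24 | 6.51 |

At $5m_\pi^2$, the valence values of Ref. [5] exceed the bounds in magnitude by 56% for $\Delta^{++}$ and 28% for $\Omega^-$. At these quark masses, no confining potential of the form in Eq. (3) can reproduce them.

In vacuum, our valence values for $\Omega^-$ are 10–15% smaller in magnitude than the measured $-2.02\pm0.05\,\mu_N$ quoted in Ref. [5]. No magnetic moment was fitted.

Finally, we add the sea and orbital terms of the chiral constituent quark model in the form used in Ref. [5]. Its spin polarizations give, for $\Delta^{++}$,

$$\mu_{\rm val}^*+\mu_{\rm sea}^*=2.18\,\mu_u^*-0.36\,\mu_d^*-0.073\,\mu_s^*, \tag{18}$$

up to a charm term below $0.01\,\mu_N$. All three terms are positive, so statements 1 and 2 of Sec. III C also hold for this sum.

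The orbital term is $0.51$, $0.61$ and $0.99\,\mu_N$ at the three in-medium points [5]. Its explicit form [6] gives $0.64\,\mu_N$ in vacuum. The resulting totals in Table III still show both reversed trends.

## V. Summary

We have derived the valence magnetic moments and the $J_z=\pm\frac32$ energies of all ten decuplet baryons from the CQMF Dirac equation, to all orders in the magnetic field. The medium enters only through the three effective quark masses.

For any confining potential of the CQMF Lorentz structure, the magnitude of a quark moment decreases with its mass and is bounded by the free Landau value. For the oscillator, it also decreases with the field. Partial chiral restoration therefore enhances the moments of $\Delta^{++}$, $\Delta^-$, $\Sigma^{*-}$, $\Xi^{*-}$ and $\Omega^-$, while magnetic catalysis suppresses them. Both conclusions are opposite to those drawn from Eq. (1).

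The analysis has the following limits:

* The tables inherit the mean fields of Ref. [5], including its weak-field Dirac sea. The theorems do not use these inputs and apply to any improved solution, also beyond $5.5m_\pi^2$.
* The constant $E_{i,\rm spin}$ and the Goldstone boson terms have no explicit field dependence here.
* The moving-centre model is solved only for the three single-flavour baryons.
* Monotonicity in the field is proved only for the oscillator potential.
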